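# A true classical time crystal from a travelling parametric drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametrically driven Frenkel-Kontorova chain in a thermal bath shows period doubling, but only for an activated, finite time. We prove that in every dimension $d\ge2$ the same oscillators, joined by the same static springs, have an infinite autocorrelation time once the phase of the drive varies linearly in space. The gradient may be arbitrarily weak and may point in any direction. For weak damping, weak coupling and low temperature, order appears just above the parametric threshold, while just below it the lattice forgets its initial state exponentially fast. The ordered phase survives disorder and small forces that break every symmetry of the model. No cellular automaton is built into the Hamiltonian: the drive gives domain walls an orientation-dependent velocity, which we compute and which erases droplets of either phase.

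---

A driven medium is a discrete time crystal if it repeats only after several drive periods, remembers the phase of this oscillation forever, and keeps both properties under small changes of its dynamics. For classical oscillators at positive temperature, the second requirement is the hard one. Thermal noise eventually creates droplets of the opposite phase of every size, and something must remove them.

Yao, Nayak, Balents and Zaletel [1] posed this problem for a parametrically driven Frenkel-Kontorova model. In one dimension they found numerical evidence for a transition into an *activated* classical discrete time crystal (CDTC), with lifetime $e^{\Delta/T}$. They left open whether the lifetime can be infinite for $d>1$. Later work on uniformly driven arrays relies on approximate mappings to Ising or Ginzburg-Landau models and on simulations [2,3].

A second line of work engineers the order from Toom's error-correcting automaton [4,5]. Machado, Zhuang, Yao and Zaletel [6] simulate that automaton with two oscillators per cell and many-body potentials switched in four steps. They test the required condition on the errors numerically and leave its proof open. Stahl, Lake and Khemani [7] prove simulation theorems for discrete spins with purpose-built Hamiltonians.

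Can the oscillator lattice of Ref. [1] correct its own errors, without such engineering? We prove that it can if its drive is a travelling wave. First, the autocorrelation time is then infinite at positive temperature, in all $d\ge 2$. Second, this order is stable in the strong sense of Ref. [6], even against forces that are not periodic in time. Third, the transition is located at the parametric threshold.

Two ingredients come from earlier work. Mahore *et al.* [8] showed that a travelling pump makes coupled parametric oscillators non-reciprocal, so that domain walls in a chain drift one way. That an orientation-dependent wall velocity can stabilize two phases goes back to Refs. [5,9]. Panchariya and Huse [10] stress that a uniform drift does not do so, and that the threefold harmonic of the velocity does. We show that a travelling pump produces such a term, and we control the full Langevin dynamics for all time.

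*Period doubling in a travelling-wave lattice*—On $\mathbb Z^d$ consider

$$H=\sum_x\Big[\frac{p_x^2}{2}+\big(1+\delta\cos(\omega t-\kappa\cdot x)\big)V(q_x)\Big]+\frac g2\sum_{\langle x,y\rangle}(q_x-q_y)^2,\tag{1}$$

$$\dot q_x=p_x,\qquad \dot p_x=-\partial_{q_x}H-\eta p_x+\xi_x ,\tag{2}$$

with $\langle\xi_x(t)\xi_y(t')\rangle=2\eta T\delta_{xy}\delta(t-t')$. We take $V=q^2/2+q^4/24$, the potential for which Ref. [1] obtained its phase diagram. That model is the case $\kappa=0$. Let $E_x=p_x^2/2+V(q_x)$. We consider solutions with $E_x$ polynomially bounded in $|x|$ on bounded time intervals; Sec. I shows that exactly one exists.

We trade $g,\omega,\delta$ for a relative coupling $\sigma$, a detuning $\nu$ and a distance $\mu$ from the threshold $\delta_c=2\eta\sqrt{1+\nu^2}$:

$$g=\sigma\eta,\qquad \frac{2-\omega}{\eta}=\nu-2\sigma\sum_{k}\Big(1-\cos\frac{\kappa_k}2\Big),\qquad \delta=\delta_c+\frac{2g\mu}{\sqrt{1+\nu^2}}.\tag{3}$$

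Throughout we fix $d,\kappa,\nu$ with

$$d\ge2,\qquad 0\ne\kappa\in(-\pi,\pi)^d,\qquad \nu\ge\max_k\tan(|\kappa_k|/2).\tag{4}$$

At any given $\nu>0$, every sufficiently small $\kappa\neq0$ qualifies. For $\mu>0$, define the order parameter $\psi_x$ by

$$q_x+ip_x=A\psi_xe^{-i\theta_x},\qquad \theta_x=\tfrac12\big(\omega t-\kappa\cdot x+\tfrac\pi2+\arctan\nu\big),\tag{5}$$

with $A=\sqrt{8g\mu/\nu}$. One drive period advances $\theta_x$ by $\pi$, so $\psi\approx\pm1$ are the two period-doubled states.

**Theorem 1.** *There is $\mu_0>0$ with the following property. Fix $\mu\in(0,\mu_0)$, and then $\sigma$ small enough. There are $b,\rho>0$ such that, for each $\eta\le b$ and $\epsilon>0$, there is $T_0>0$ for which $T\le T_0$ and $\sup_x|\psi_x(0)-1|\le\rho$ imply*

$$\Pr\big(|\psi_x(t)-1|>\tfrac12\big)\le\epsilon\qquad\text{for all }x\text{ and all }t\ge0.\tag{6}$$

*The bound persists if the amplitude and phase of the drive are changed, site by site, by at most $b\eta$ and $b$. It also persists under any additional forces with*

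$$|f_x(t)|\le b\Big(\eta^{3/2}+\eta\sum_{|y-x|\le1}\sqrt{E_y}\Big).\tag{7}$$

The forces may depend on time and on the entire history. They include disorder in the springs, frequencies and friction, and a resonant force favouring the opposite phase. Replacing $\theta$ by $\theta+\pi$ gives the same theorem for $\psi\approx-1$.

Section I bounds $\langle|\psi_x|^4\rangle$ uniformly. For small $\epsilon$, Eq. (6) and the Cauchy-Schwarz inequality therefore give

$$\langle q_x(t)q_y(t')\rangle\cos\theta_x(t)\cos\theta_y(t')\ge A^2/5\tag{8}$$

whenever both phases are multiples of $\pi$, at any separation in space and time. In particular the stroboscopic autocorrelation alternates in sign without decaying, which is the definition of a true CDTC in Ref. [1].

**Theorem 2.** *Fix $\mu<0$, and then $\sigma$, $\eta$ and $T$ small enough, in that order. Let $q,q'$ solve Eq. (2) with the same noise and with initial energies $E_x\le\eta$. Then $\sup_x\langle|q_x(t)-q_x'(t)|\rangle$ decays exponentially in $t$, and so does $\sup_x|\langle q_x(t)\rangle|$.*

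The two theorems can be applied at $\pm\mu$ with the same $\sigma,\eta,T$ and the same initial state. They then confine the onset of order to $|\delta-\delta_c|\le2g\mu$, where $\mu$ may be chosen as small as we like.

*Analysis of a single oscillator*—Write $q_x+ip_x=\sqrt{8\eta}\,a_xe^{-i\theta_x}$, and let a prime denote the derivative in $s=\eta t/2$. Averaging over the fast phase gives

$$a_x'=-a_x+(1+i\nu)a_x^*-i(\nu+|a_x|^2)a_x+\sigma\Big[\frac{\mu a_x^*}{1-i\nu}+i\sum_e e^{i\kappa\cdot e/2}(a_{x+e}-a_x)\Big],\tag{9}$$

where $e$ runs over the $2d$ unit vectors. Lemma 3 will justify this step. At $\sigma=0$ each oscillator sits exactly at threshold, and $a=u+iv$ obeys

$$u'=(2\nu+|a|^2)v,\qquad v'=-2v-|a|^2u.\tag{10}$$

The function $\mathcal H=\nu v^2+|a|^4/4$ satisfies $\mathcal H'=-2(2\nu+|a|^2)v^2\le0$. The quadrature $v$ relaxes quickly, while the combination $u+\nu v$ is slow.

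*Collective behavior of the coupled lattice*—For $\mu>0$ we have $\psi=a/\sqrt{\sigma\mu/\nu}$. Put $Y=\operatorname{Im}\psi$, $X=\operatorname{Re}\psi+\nu Y$ and $\tau=\sigma s$. Define

$$\mathcal D[X]_x=\partial_\tau X_x-\mu(X_x-X_x^3)-\sum_eJ_e(X_{x+e}-X_x),\qquad J_e=\nu\cos\frac{\kappa\cdot e}2-\sin\frac{\kappa\cdot e}2.\tag{11}$$

By Eq. (4), all $J_e\ge0$. Call a solution of Eq. (9) *eternal* if it is defined for all $s\in\mathbb R$.

**Lemma 1.** *Fix $\mu$ and $R$, and let $\sigma$ be small. The constants $C$ below do not depend on $\sigma$.*

*(a) Every eternal solution with $|a|\le R$ has $|a|\le C\sqrt\sigma$. If $\mu>0$, it also has $|Y|\le C\sigma$, $|X|\le1+C\sigma$ and $|\mathcal D[X]|\le C\sigma$.*

*(b) If $\mu>0$, there is $\rho>0$ such that a bounded solution starting with $|\psi-1|\le\rho$ at all sites keeps $|\psi-1|\le1/4$.*

The proof is in Sec. III. Although the springs are reciprocal, $J_e\ne J_{-e}$ in at least one direction. The effect on a domain wall with normal $w$ is set by the moments $M_j(w)=\frac1{j!}\sum_eJ_e(w\cdot e)^j$:

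$$M_1=-2\sum_ks_kw_k,\qquad M_2=\nu\sum_kc_kw_k^2,\qquad M_3=-\tfrac13\sum_ks_kw_k^3,\tag{12}$$

where $s_k=\sin(\kappa_k/2)$ and $c_k=\cos(\kappa_k/2)$. To the accuracy we need, the $+$ phase advances along $-w$ at the rate $M_1-\frac25\mu M_3/M_2$.

The first term is linear in $w$ and only translates a droplet. The second term shrinks it. Relabel and reflect the axes so that $\kappa_1>0$, and take the three normals

$$w^1=-e_1+e_2,\qquad w^2=-e_1-e_2,\qquad w^3=2e_1 .$$

They sum to zero, so $\sum_jM_1(w^j)=0$. However,

$$\Gamma\equiv-\sum_j\frac{M_3(w^j)}{M_2(w^j)}=\frac{2s_1c_2}{3\nu c_1(c_1+c_2)}>0.\tag{13}$$

Section IV turns this into the following statement.

**Lemma 2.** *There is $\mu_0>0$ such that for each $\mu\in(0,\mu_0)$ there are $\tau_*>0$ and $r_1,r_2,r_3$, with $r_1+r_2+r_3>0$, having the following property. Let $X$ be bounded, with $\mathcal D[X]\ge-\mu^2$ on $[0,\tau_*]$ and $X(0)\ge-1.1$. If, for some $j$, $X_y(0)\ge1/3$ whenever $w^j\cdot y\ge r_j$, then $X_0(\tau_*)\ge0.9$.*

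*CDTC phase transition*—We now restore the noise. Cut time into blocks $[t_{n-1},t_n]$, $n\ge1$, of fixed length $s_*$ in the variable $s$, with $t_0\le0<t_1$. Extend $\xi$ by zero to $t<0$, and set

$$\zeta(y,n)=\sup_{t_{n-1}\le t\le t_n}\Big|\int_{t_{n-1}}^te^{-(t-t')}\xi_y(t')\,dt'\Big|,\qquad N(x,n)=\sum_{y,n'}K(x-y,n-n')\,\zeta(y,n')^2.\tag{14}$$

Here $K(y,n)=(1+|y|+|n|)^{-d-2}$, which has a finite sum $\|K\|$. Call $(x,n)$ a *fault* if $N(x,n)>\eta^4$.

The $\zeta$'s are independent suprema of Gaussian processes. By Fernique's theorem, $\langle e^{\gamma\zeta^2/T}\rangle\le2$ for some $\gamma>0$ independent of $T$ and $t_0$. Put $\beta=\gamma/(\|K\|T)$. For any finitely supported weights $0\le\alpha(x,n)\le1$,

$$\Big\langle\exp\Big(\beta\sum\alpha N\Big)\Big\rangle\le2^{\sum\alpha}.\tag{15}$$

Indeed, each $\gamma\zeta^2/T$ enters the exponent with a coefficient in $[0,1]$. These coefficients sum to at most $\sum\alpha$, and Jensen's inequality applies to each independent factor. By Markov's inequality, for every finite set $I$,

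$$\Pr(\text{all points of }I\text{ are faults})\le\big(2e^{-\beta\eta^4}\big)^{|I|}.\tag{16}$$

**Lemma 3.** *Fix $\mu$, $s_*$ and a small $\sigma$. Take a sequence of possibly perturbed systems with $\eta,b\to0$ and initial energies at most $\eta$. In each, choose a point $(x,n)$ that is not a fault, and translate $(x,t_n)$ to the origin. Along a subsequence, $a$ converges locally uniformly to a solution of Eq. (9) bounded by some $R=R(d,\kappa,\nu)$. If $n\to\infty$, the limit is eternal. If $n$ stays bounded, it starts from the limit of the initial data.*

The proof, in Secs. I and II, covers excursions to arbitrarily high energy.

**Proof of Theorem 1.** Take $s_*=\tau_*/\sigma$. Given $t>0$, choose $t_0$ so that $t$ is one of the $t_n$. Call $(x,n)$ *good* if $n=0$ or $|\psi_x(t_n)-1|\le1/2$, and *bad* otherwise. Let $S_j=\{y:|y|\le L,\ w^j\cdot y\ge r_j\}$. We claim that there are $L$ and $b$ such that, for all $\eta\le b$ and all $t_0$:

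> If $(x,n)$ is not a fault, and for some $j$ all of $x+S_j$ is good at step $n-1$, then $(x,n)$ is good.

Otherwise there are counterexamples with $\eta,b\to0$ and $L\to\infty$. Their initial energies are at most $\eta$, because $\sigma$ is small. Pass to a subsequence with fixed $j$ and apply Lemma 3. The limit has $|\psi_0(0)-1|\ge1/2$.

If $n$ stays bounded, this contradicts Lemma 1(b). If $n\to\infty$, the limit is eternal, and at $\tau=-\tau_*$ it has $|\psi_y-1|\le1/2$ on the whole half-space $w^j\cdot y\ge r_j$. For small $\sigma$, Lemma 1(a) supplies all hypotheses of Lemma 2. Hence $0.9\le X_0(0)\le1.1$ and $|Y_0(0)|\le C\sigma$, again a contradiction. The claim follows, and we may enlarge $L$ so that each $S_j$ is nonempty.

We use Toom's stability theorem in the following form (Ref. [4]; see also Theorem 4 of Ref. [11]).

> Let $S_1,S_2,S_3\subset\mathbb Z^d$ be finite nonempty sets whose convex hulls have no common point. Consider the rule that makes $x$ bad exactly when every $x+S_j$ contained a bad site one step earlier. For each $\epsilon>0$ there is $\epsilon'>0$ with this property. If a random history starts all good, and violates the rule on all of any finite set $I$ with probability at most $\epsilon'^{|I|}$, then each space-time point is bad with probability at most $\epsilon$.

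Our hulls have no common point, since such a point $y$ would give $0=\sum_jw^j\cdot y\ge\sum_jr_j>0$. Consider the history that follows this rule, except that every fault is declared bad. By Eq. (16), it meets the hypothesis when $T$ is small. By the claim and induction on $n$, its bad set contains ours. This proves Eq. (6). ∎

Theorem 2 is proved in Sec. V.

*Discussion*—A phase gradient in the drive is enough to turn the oscillator lattice of Ref. [1] into a true CDTC in $d\ge2$. Unlike equilibrium Ising order, this phase survives a field that favours its competitor.

The result has limits. It concerns the regime $g\ll\eta\ll1$ near threshold, and we have not estimated $T_0$. The window $\mu_0$ that we obtain closes as $\kappa\to0$, because $\Gamma$ vanishes there. The exactly uniform drive therefore remains open, as does the pendulum potential $1-\cos q$. We also do not determine the order of the transition.

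In $d=1$ the ratio $M_3/M_2$ is linear in $w$, so the mechanism disappears. This is consistent with the activated lifetime found in Ref. [1], but our methods say nothing about the first-order line reported there. The chain of Ref. [8] already realizes a travelling pump, so a planar version would be a natural place to look for the wall velocity derived here.

---

# Supplemental Material

## I. A uniform energy bound

In this section $C,c,R_0,R_1$ depend only on $d,\kappa,\nu$. For small $\sigma$ and $\eta$ we have $1\le\omega\le2$ and $\delta\le C\eta$. Let $Z_x(t)=\int_0^te^{-(t-t')}\xi_x(t')dt'$. We show that if $\sigma,b,\eta$ are small and all $E_x(0)\le\eta$, then for every noise realization

$$E_x(t)\le R_0\eta+CZ_x(t)^2+C\sum_y\int_0^te^{-c|x-y|-c\eta(t-t')}\Big(\frac{Z_y^2}{\eta}+\frac{Z_y^4}{\eta^3}\Big)dt'.\tag{S1}$$

Drop the site index. Let $m=1+\delta\cos(\omega t-\varphi)$ with the local drive amplitude and phase. Put $P=(p-Z)/\sqrt m$ and $\mathcal E=P^2/2+V(q)$. Then

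$$\dot q=\sqrt m\,P+Z,\qquad \dot P=-\sqrt m\,V'-\Big(\eta+\frac{\dot m}{2m}\Big)P+\frac F{\sqrt m},$$

where $F=g\sum_e(q_{x+e}-q_x)+f+(1-\eta)Z$. The drive now acts as a modulated friction, since $\dot m/2m=-\frac{\delta\omega}2\sin(\omega t-\varphi)+O(\eta^2)$. We remove this term with a corrector.

Let $\mathcal L=P\partial_q-V'\partial_P$ generate the free motion. If $V(q_{\max})=\mathcal E$, its half period is

$$\Theta(\mathcal E)=\int_{-\pi/2}^{\pi/2}\Big[1+\tfrac1{12}q_{\max}^2(1+\sin^2\vartheta)\Big]^{-1/2}d\vartheta .$$

This is smooth and decreasing, with $\pi-\Theta\ge c\min(\mathcal E,1)$. Along the free orbit through $(q,P)\neq0$, define

$$\Phi(q,P)=\big(e^{i\omega\Theta}-1\big)^{-1}\int_0^\Theta e^{i\omega t}P(t)^2dt .$$

Since $P(t)^2$ has period $\Theta$, integration by parts gives $(\mathcal L+i\omega)\Phi=P^2$. Moreover,

$$|\Phi|\le C(1+\mathcal E),\qquad|\partial_P\Phi|\le C(\mathcal E^{-1/2}+\mathcal E^{1/2}),\qquad|\partial_q\Phi|\le C(\mathcal E^{-1/2}+\mathcal E^{3/4}).\tag{S2}$$

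For $\mathcal E\le1$, the integral is $O(\mathcal E)$ and the denominator has modulus at least $c\mathcal E$, because $\omega\le2$. Both have gradients $O(\sqrt{\mathcal E})$. This gives Eq. (S2) in that range.

For $\mathcal E\ge1$, fix $\lambda=\mathcal E^{1/4}$ at the point considered and rescale $q=\lambda\hat q$, $P=\lambda^2\hat P$, $t=\hat t/\lambda$. The energy becomes $\hat P^2/2+\hat q^2/2\lambda^2+\hat q^4/24$. Its unit level is a regular orbit that depends smoothly on $1/\lambda\in[0,1]$, and $\lambda(e^{i\omega\Theta}-1)$ is smooth and nonzero there. Thus $\lambda^{-4}\Phi$ has bounded derivatives in $(\hat q,\hat P)$, which completes the proof of Eq. (S2).

Now set

$$\Lambda=\mathcal E+\frac\eta2qP-\frac{\delta\omega}2\operatorname{Im}\big[e^{i(\omega t-\varphi)}\Phi\big],$$

with $\Phi(0)=0$. Then $|\Lambda-\mathcal E|\le C\eta(1+\mathcal E)$. In $\dot\Lambda$, the last term cancels the modulated friction. Using $\mathcal L(qP)=P^2-qV'$ and Eq. (S2),

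$$\dot\Lambda=-\frac\eta2(P^2+qV')+O\big(\eta^2(1+\mathcal E)\big)+Z\,\partial_q\Lambda+\frac F{\sqrt m}\,\partial_P\Lambda .$$

Here $P^2+qV'\ge2\mathcal E$. For $\mathcal E\ge\eta$ we also have $|\partial_P\Lambda|\le C\sqrt{\mathcal E}$ and $|\partial_q\Lambda|\le C(\sqrt{\mathcal E}+\mathcal E^{3/4})$.

Let $W=(\Lambda-R_1\eta)_+$. For large $R_1$, we have $W(0)=0$ and $\mathcal E\le2W+C\eta$. Wherever $W>0$, also $\mathcal E\ge\max(\eta,W/2)$. Equation (7) and Young's inequality then give, almost everywhere,

$$\dot W_x\le-\frac\eta4W_x+C\eta^2+C\sum_{|y-x|\le1}\Big[(\sigma+b)\eta W_y+\frac{Z_y^2}\eta+\frac{Z_y^4}{\eta^3}\Big].$$

Take $C(\sigma+b)(2d+1)\le1/16$. The propagator of this linear inequality is then bounded by $e^{-3\eta t/16}$ times the kernel of a random walk with jump rate at most $\eta/16$. It is therefore at most $e^{-c|x-y|-c\eta t}$. Duhamel's formula gives Eq. (S1).

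Since $Z$ is Gaussian, Eq. (S1) bounds $\langle E_x(t)^2\rangle$, and hence $\langle|\psi_x(t)|^4\rangle$, uniformly in $x$, $t$ and $T\le1$.

The bound also gives existence and uniqueness for Eq. (2). It holds uniformly in finite boxes with clamped boundary, so the Arzelà-Ascoli theorem produces an infinite-volume solution. On a bounded time interval it gives $q_x^2=O(\log(2+|x|))$ almost surely. Iterating the integral equation for the difference of two solutions $k$ times bounds that difference by a polynomial in $k$ times $(C't^2\log k)^k/(2k)!$, which tends to zero.

## II. Averaging: proof of Lemma 3

If $(x,n)$ is not a fault, then in block $n'$

$$|Z_y|\le C\eta^2(1+|y-x|+|n'-n|)^{(d+2)/2}.$$

By Eq. (S1), $E_y\le R_0\eta+O(\eta^2)$ on each compact set of the translated variables $(y,s)$. Hence $|a|^2\le R_0/4+o(1)$ there.

Define $\tilde a$ like $a$, with $p-Z$ in place of $p$. Then $\tilde a$ is absolutely continuous, and $\tilde a-a\to0$ locally uniformly. Its equation is

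$$\tilde a_x'=-i\frac{2-\omega}\eta\tilde a_x+\frac{2i\,e^{i\theta_x}}{\eta\sqrt{8\eta}}\Big[-\eta(p_x-Z_x)-\delta q_x\sin(2\theta_x-\arctan\nu)-\frac{q_x^3}6+g\sum_e(q_{x+e}-q_x)\Big]+O(b+\sqrt\eta).$$

The error contains $Z$, $f$, the disorder in the drive and the term $\delta q^3$.

Substitute $q_x+i(p_x-Z_x)=\sqrt{8\eta}\,\tilde a_xe^{-i\theta_x}$, and use Eq. (3) and $\theta_x-\theta_{x+e}=\kappa\cdot e/2$. The result is the right side of Eq. (9), plus finitely many terms $e^{2il\theta_x}$, $l\ne0$, multiplied by polynomials in $\tilde a,\tilde a^*$ with bounded coefficients.

Thus $\tilde a$ is uniformly Lipschitz on compact sets, and a subsequence converges. Since $d\theta_x/ds=\omega/\eta\to\infty$, the oscillating terms drop out of the integrated equation by the Riemann-Lebesgue lemma. The limit solves Eq. (9). The initial time recedes to $s=-\infty$ exactly when $n\to\infty$. ∎

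## III. Reduction to the slow quadrature: proof of Lemma 1

Write $\|\cdot\|$ for the supremum over sites, and let $U=u+\nu v$. Equation (9) gives

$$U_x'=|a_x|^2(v_x-\nu u_x)+\sigma\Big[\mu U_x+\sum_eJ_e(U_{x+e}-U_x)+O(\|v\|)\Big],\tag{S3}$$

$$v_x'=-2v_x-|a_x|^2u_x+O(\sigma\|a\|).\tag{S4}$$

(a) A bounded eternal solution of Eq. (10) vanishes. Indeed, $\mathcal H$ is constant on its backward limit set, which forces $v=0$ and then $u=0$ on that set. Since $\mathcal H$ is nonnegative and nonincreasing, it is identically zero.

Let $a_{\max}=\sup_{x,s}|a_x(s)|$. Then $a_{\max}\to0$ as $\sigma\to0$, uniformly over eternal solutions bounded by $R$. Otherwise, translating and passing to a limit would produce a nonzero bounded eternal solution of Eq. (10).

Integrating Eq. (S4) from $-\infty$ gives $\sup|v|\le C(a_{\max}^3+\sigma a_{\max})$. Equation (S3) then reads

$$U_x'=-\nu U_x^3+O(a_{\max}^5+\sigma a_{\max}).$$

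Boundedness backward in time forces $\sup|U|^3\le C(a_{\max}^5+\sigma a_{\max})$. Since $a_{\max}\le\sup|U|+(1+\nu)\sup|v|$ and $a_{\max}$ is small, we obtain $a_{\max}^2\le C\sigma$.

For $\mu>0$ and bounded $\psi$, Eqs. (S3) and (S4) become

$$\mathcal D[X]=O(\|Y\|),\qquad \sigma\,\partial_\tau Y=-2Y+O(\sigma).\tag{S5}$$

For eternal solutions this gives $|Y|\le C\sigma$ and $|\mathcal D[X]|\le C\sigma$. Because $J_e\ge0$, comparison with spatially constant solutions gives $|X|\le1+C\sigma$.

(b) Consider the box $|X_x-1|\le1/8$, $|Y_x|\le\rho_1$ for all $x$. On the faces $X_x=7/8$ and $X_x=9/8$, the term $\mu(X-X^3)$ points strictly inward, and the coupling does not point outward. By Eq. (S5), the full vector field points inward with a uniform margin if $\rho_1$ is small. The same holds on the faces $|Y_x|=\rho_1$ if $\sigma$ is then small. So the box is invariant. For small $\rho_1$ it lies in $|\psi-1|\le1/4$, and it contains $|\psi-1|\le\rho$ for some $\rho>0$. ∎

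## IV. Velocity of a domain wall: proof of Lemma 2

Put $h=\sqrt\mu$. Fix $w=w^j$, and let $\chi=M_3/M_2^{3/2}$. Constants in this section depend only on $d,\kappa,\nu$. Define the profile $G=G_0+h\chi G_1$ by

$$G_0(z)=\tanh\frac z{\sqrt2},\qquad G_1(z)=\frac65\,G_0'(z)\ln\cosh\frac z{\sqrt2}.$$

Here primes denote $d/dz$. Both functions are bounded, with bounded derivatives of all orders. From $G_0'=(1-G_0^2)/\sqrt2$ one checks that $G_0''+G_0-G_0^3=0$ and

$$G_1''+(1-3G_0^2)G_1=\big(\tfrac35-3G_0^2\big)G_0'=-G_0'''-\tfrac25G_0'.\tag{S6}$$

We build a subsolution by the method of Fife and McLeod [12]. Set

$$\underline X=G(z)-Q(\tau),\qquad z=\frac h{\sqrt{M_2}}(w\cdot x-r+M_1\tau)-\frac25h^3\chi\tau-1-z_0(\tau),$$

$$Q(\tau)=C_1h^2+0.7\,e^{-h^2\tau/8},\qquad z_0(\tau)=3\sqrt2\,h^2\int_0^\tau Q .$$

Taylor expansion gives

$$\sum_eJ_e\Big[G\Big(z+\frac{h\,w\cdot e}{\sqrt{M_2}}\Big)-G(z)\Big]=\frac{hM_1}{\sqrt{M_2}}G'+h^2G''+h^3\chi G'''+O(h^4).$$

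The terms of $\mathcal D[\underline X]$ not involving $Q$ or $\partial_\tau z_0$ are therefore

$$-h^2(G''+G-G^3)-h^3\chi\big(G'''+\tfrac25G'\big)+O(h^4),$$

which is $O(h^4)$ by Eq. (S6). The remaining terms are

$$-\partial_\tau Q-h^2Q\big[3\sqrt2\,G'-1+3G^2-3GQ+Q^2\big].$$

The bracket equals $2-3G_0Q+Q^2+O(h)$. For $0<Q\le3/4$ it is at least $(1-Q)(2-Q)-O(h)\ge5/16-O(h)$. Also $-\partial_\tau Q\le h^2Q/8$. Hence, for small $h$,

$$\mathcal D[\underline X]\le Ch^4-h^2Q/8,$$

with $C$ independent of $C_1$. Choose $C_1=8(C+1)$, and $h$ so small that $C_1h^2\le0.01$. Then $\mathcal D[\underline X]\le-h^4\le\mathcal D[X]$.

At $\tau=0$ we have $\underline X\le0.3+O(h)\le1/3$ everywhere. Where $w\cdot x<r$ we have $z<-1$, so $\underline X\le-1.3+O(h)\le-1.1$. Thus $\underline X(0)\le X(0)$. Since $J_e\ge0$, the comparison principle for bounded solutions gives $\underline X\le X$ on $[0,\tau_*]$.

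Now choose $r=r_j$ so that $z=3$ at $x=0$, $\tau=\tau_*$:

$$r_j=\Big(M_1-\frac25h^2\frac{M_3}{M_2}\Big)\tau_*-\frac{\sqrt{M_2}}h\big(4+z_0(\tau_*)\big).$$

Then $X_0(\tau_*)\ge0.97-O(h)-Q(\tau_*)\ge0.9$ for small $h$ and large $\tau_*$. Finally, $z_0(\tau_*)\le C(h^4\tau_*+1)$, so Eq. (13) yields

$$r_1+r_2+r_3\ge\Big(\frac25\Gamma h^2-Ch^3\Big)\tau_*-\frac Ch .$$

This is positive if $h$ is small and $\tau_*$ is then large. ∎

## V. Loss of memory below threshold: proof of Theorem 2

**Contraction of the averaged equation.** Let $\mu<0$ and $B=\max(\|U\|,\|v\|/\sqrt\sigma)$. For the linearization of Eq. (9) at zero, Eqs. (S3) and (S4) bound the upper right derivative of $B$:

$$B'\le\sigma(\mu+C\sqrt\sigma)B\le\sigma\mu B/2 .$$

The same bound holds for nonlinear solutions with $|a|^2\le C\sigma$. In that case the nonlinear term in Eq. (S3) is $-\nu|a|^2U+O(\sigma\|v\|)$, and its first part has the favourable sign. By Lemma 1(a), every eternal solution bounded by $R$ therefore vanishes.

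**The exact linear propagator.** In the rotating frame, the linear part of Eq. (2) differs from the linearization of Eq. (9) by bounded nearest-neighbour terms oscillating at frequencies of order $1/\eta$. One integration by parts shows that the two propagators differ by $O(\eta)$ in the supremum operator norm on bounded $s$-intervals. For small $\eta$, the exact propagator thus has norm at most $1/2$ over a fixed $s$-interval.

Conjugating by $e^{\pm cx_k}$ changes the generator by $O(c)$, so this norm stays below $3/4$ for small $c$. Hence the exact propagator obeys

$$\|\mathcal G_{xy}(s,s')\|\le C_0e^{-\lambda(s-s')}\varpi(x-y).$$

Here $\varpi$ is a probability distribution with exponential tails, and $C_0$, $\lambda>0$ and $\varpi$ are independent of $\eta$.

**The difference of two solutions.** In this paragraph and the next, $q'$ and $p'$ denote the second solution. The noise cancels in $q-q'$. Put $D_x=e^{\lambda s}|(q_x-q_x',\,p_x-p_x')|$. Duhamel's formula gives

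$$D_x(s)\le C+\int_0^s\sum_y\varpi(x-y)\,\Omega_y(s')D_y(s')\,ds',\qquad\Omega_y=\frac{C_0}{\eta}\big(q_y^2+q_y'^2\big).\tag{S7}$$

Use blocks with $t_0=0$ and $s_*=8/\lambda$. We claim that for small $\eta$ there are $n_1$ and $C_2$, independent of $T$, such that throughout block $n\ge n_1$

$$\Omega_y\le\lambda/8+C_2N(y,n).\tag{S8}$$

At non-faults, $\Omega_y\le\lambda/8$. Otherwise Lemma 3, applied with $\eta\to0$ and $n\to\infty$, would give a nonzero eternal solution. At every point, Eq. (S1) gives $E_y\le C_\eta(1+N^2)$. Since $q^4\le24E$, it follows that $\Omega_y\le C_\eta(1+N)$. At faults $N>\eta^4$, so this proves Eq. (S8). The bound $\Omega_y\le C_\eta(1+N)$ also covers the blocks before $n_1$.

**Summing over paths.** Iterate Eq. (S7). The remainder vanishes, because $\Omega_y$ grows at most logarithmically in $|y|$ and $D_y$ at most polynomially. Each term is an average over a $\varpi$-random walk of a product of $\Omega$'s at ordered times.

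Suppose $k$ of these times lie in block $n\ge n_1$. Their integration volume is at most $s_*^k/k!$. Let $\bar N_n$ be the mean of $N(y,n)$ over the corresponding sites, or zero if $k=0$. By the arithmetic-geometric mean inequality, the product of these $k$ factors is at most

$$(\lambda/8+C_2\bar N_n)^k\le\big[(\lambda/4)^k+k!\,(2C_2/\beta)^k\big]e^{\beta\bar N_n}.$$

Each $\bar N_n$ has total weight at most one. By Eq. (15), the noise average of $\prod_ne^{\beta\bar N_n}$ is at most $2$ per block, uniformly in the walk.

Take $T$ so small that $\beta\ge4C_2s_*$, and sum over $k$ in each block. Every block with $n\ge n_1$ contributes at most $2(e^2+2)\le e^4=e^{\lambda s_*/2}$. The earlier blocks contribute a constant. Thus $\langle D_x(s)\rangle\le Ce^{\lambda s/2}$, and

$$\langle|q_x-q_x'|\rangle\le Ce^{-\lambda s/2}.$$

Finally, start $(q',p')$ from $-(q,p)$. By symmetry $q'$ has the law of $-q$, so $2|\langle q_x\rangle|\le\langle|q_x-q_x'|\rangle$. ∎
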